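# A short proof of the devil's staircase theorem for parallel chip-firing on the complete graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levine proved that the activity of parallel chip-firing on $K_n$, as a function of the number of chips added, converges to a rotation number, and that under a nondegeneracy condition the limit is a devil's staircase. We give a short, self-contained proof. Division with remainder at each vertex traps the finite activity diagram between two translates of its limit. This one inequality proves convergence. Since a finite game has rational activity, it also shows that there are no stairs at irrational heights. We use no measure theory and quote no result about circle maps.

## 1. The theorem

A *configuration* on $K_n$ places a pile of $\sigma(v)\ge 0$ chips on each vertex $v\in[n]=\{1,\dots,n\}$. In one *update*, every vertex holding at least $n$ chips *fires* once, sending one chip to each of the $n$ vertices, itself included. We allow real pile sizes. Their fractional parts never change and do not affect which vertices fire.

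Let $\alpha_t$ be the total number of firings in the first $t$ updates. The piles change by integers, stay nonnegative and have constant sum. So the game visits finitely many configurations and is eventually periodic. Hence the *activity*
$$a(\sigma)=\lim_{t\to\infty}\frac{\alpha_t}{nt}$$
exists and is rational.

For $n\ge2$, let $\sigma_n:[n]\to\{0,\dots,n-1\}$ be configurations such that
$$F_n(x):=\frac1n\,\#\{v:\sigma_n(v)<nx\}\longrightarrow F(x)\qquad(0\le x\le1),$$
where $F$ is continuous. The *activity diagram* of $\sigma_n$ is
$$s_n(y)=a(\sigma_n+ny)\qquad(0\le y\le 1).$$
For real $x$ and $y$ put
$$\Phi_y(x)=y+\lceil x\rceil-F(\lceil x\rceil-x).$$
The function $F$ is nondecreasing, with $F(0)=0$ and $F(1)=1$. Therefore $\Phi_y(x)$ is jointly continuous, is nondecreasing in each variable, and satisfies $\Phi_y(x+1)=\Phi_y(x)+1$. The iterates $\Phi_y^t(x)$ inherit these three properties. The induced map $\bar\Phi_y$ of $\mathbb R/\mathbb Z$ depends only on $y$ modulo $1$.

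A *devil's staircase* is a continuous, nondecreasing, nonconstant function on $[0,1]$ that is locally constant on an open dense set.

**Theorem** (Levine [4, Theorem 8 and Proposition 10]).

**(a)** *For every real $y$, the rotation number $s(y)=\lim_{t\to\infty}\Phi_y^t(x)/t$ exists and does not depend on $x$. The function $s:\mathbb R\to\mathbb R$ is continuous and nondecreasing, and $s(k)=k$ for every integer $k$.*

**(b)** *$s_n\to s$ uniformly on $[0,1]$. More precisely, $\varepsilon_n:=\sup|F_n-F|$ tends to $0$, and for all $n$ and all $y\in[0,1]$,*
$$s(y-\varepsilon_n)\le s_n(y)\le s(y+\varepsilon_n).\tag{1}$$

**(c)** *If $z\in[0,1]$ is irrational, then $s^{-1}(z)$ is a single point.*

**(d)** *Suppose that*
$$\bar\Phi_y^{\,q}\ne\mathrm{Id}\quad\text{for all }y\in[0,1)\text{ and all }q\ge1.\tag{N}$$
*Then $s^{-1}(p/q)$ is an interval of positive length for every rational $p/q$, and the restriction of $s$ to $[0,1]$ is a devil's staircase.*

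*Remark on the two end stairs.* By (a), the fibres of $s$ over $(0,1)$ lie inside $(0,1)$. The fibres over $0$ and $1$ must be taken in $\mathbb R$, both here and in [4]. For example, $F(x)=\min(2x,1)$ gives $\Phi_0(x)=\max(2x-1,0)\le x$ on $[0,1]$. Condition (N) holds because $\bar\Phi_y$ is not injective. But $s(y)\le y$, so the stair at height $1$ meets $[0,1]$ only at $y=1$.

## 2. Earlier work and what is new

The staircase was observed numerically on the torus by Bagnoli, Cecconi, Flammini and Vespignani [1]. Levine's proof for $K_n$ has three stages.

1. It interpolates configurations to functions on $[0,1]$, passes to non-atomic measures on $[0,2)$, and passes from these to continuous circle maps.
2. It derives and telescopes a three-term recurrence to identify the activity with a rotation number. It then proves that the measures and the maps converge. These first two stages occupy Lemmas 1–6, Theorem 7 and Lemma 9 of [4].
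3. It quotes the existence of the rotation number and five of its properties: monotonicity, continuity, conjugation invariance, instability at irrational values and stability at rational values.

Kiss, Levine and Tóthmérész [3] extended the theorem to Erdős–Rényi graphs by way of graphons, treating the constant graphon by the method of [4]. Wang and Lannan [5] recently extended a different result of [4], the period-two window, to all connected graphs. The proof in [4] is the simplest earlier proof of the theorem that I know.

The contribution of this paper is a simpler proof, together with the bound (1), which holds for every $n$.

- **Stages 1 and 2 are replaced by one division with remainder.** This gives an exact recurrence in terms of the step function $F_n$. We compare its solution directly with orbits of the limiting maps, so nothing has to be interpolated or made continuous at finite $n$.
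- **The instability theorem for irrational rotation numbers is not needed.** By (1), the height of any stair is the activity of a finite game, and so is rational.
- **Nothing from stage 3 is quoted.** The little that is still needed is proved in parts (a) and (d).

Some ingredients are familiar. Part (a) is a form of Poincaré's classical argument, and persistence of a sign change, used in (d), is the classical mechanism of mode locking. The fact that $\varepsilon_n\to0$ is Pólya's lemma. Chip-counting identities involving floors appear in [3, §2], where they are used to prove monotonicity. A comparison like (1) appears in [4, Proposition 11], as a consequence of the construction described above. Monotone step maps are used to prove rationality of rotation numbers, in another setting, by Calegari and Walker [2].

## 3. Proof of the theorem

### (a) The limit function

Fix $y$. For $t\ge1$, the function $d_t(x)=(\Phi_y^t(x)-x)/t$ is continuous and $1$-periodic, so its range is a compact interval $I_t$. This interval has length at most $1/t$, because $x\le x'\le x+1$ implies
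$$\Phi_y^t(x')-x'\le \Phi_y^t(x+1)-x=\Phi_y^t(x)-x+1 .$$
For any $k\ge1$, the number
$$d_{tk}(0)=\frac1k\sum_{j=0}^{k-1}d_t\bigl(\Phi_y^{jt}(0)\bigr)$$
lies in $I_t$, and by symmetry it lies in $I_k$. So the intervals $I_t$ meet pairwise, and the supremum $s(y)$ of their left endpoints belongs to all of them. Thus
$$\left|\frac{\Phi_y^t(x)-x}{t}-s(y)\right|\le\frac1t\qquad\text{for all }x,y\in\mathbb R\text{ and }t\ge1. \tag{2}$$
This proves that the limit exists and does not depend on $x$. It also shows that $s$ is the uniform limit of the functions $y\mapsto\Phi_y^t(0)/t$. Each of these is continuous, is nondecreasing and fixes every integer, so the same holds for $s$. ∎

### (b) Convergence

Start the game from $\sigma_n+ny$, where $0\le y\le1$. Split each update into two halves: first each firing vertex gives up $n$ chips, and then these chips are delivered. If all piles lie in $[0,2n)$ before an update, then they lie in $[0,n)$ halfway through it. Each vertex then receives at most $n$ chips, so all piles again lie in $[0,2n)$. The initial piles lie in $[0,2n)$, so *halfway through every update, every pile lies in $[0,n)$.*

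Put $x_t=y+\alpha_t/n$, and let $u_t(v)$ be the number of times $v$ fires in the first $t$ updates. Halfway through update $t+1$, the vertex $v$ has received $\alpha_t$ chips and given up $nu_{t+1}(v)$ chips. Therefore
$$0\le\sigma_n(v)+nx_t-nu_{t+1}(v)<n,$$
that is,
$$u_{t+1}(v)=\left\lfloor x_t+\frac{\sigma_n(v)}{n}\right\rfloor. \tag{3}$$
Since $0\le\sigma_n(v)<n$, the right side equals $\lceil x_t\rceil-1$ if $\sigma_n(v)<n(\lceil x_t\rceil-x_t)$, and equals $\lceil x_t\rceil$ otherwise. Averaging (3) over $v$ and adding $y$ gives
$$x_{t+1}=y+\lceil x_t\rceil-F_n(\lceil x_t\rceil-x_t).$$
This is the formula for $\Phi_y(x_t)$ with $F_n$ in place of $F$. Hence
$$\Phi_{y-\varepsilon_n}(x_t)\le x_{t+1}\le\Phi_{y+\varepsilon_n}(x_t).$$
Both maps are nondecreasing, so by induction
$$\Phi_{y-\varepsilon_n}^t(x_0)\le x_t\le\Phi_{y+\varepsilon_n}^t(x_0).$$
Divide by $t$ and let $t\to\infty$. Since $x_t/t\to s_n(y)$, we obtain (1).

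Because $F_n$ and $F$ are nondecreasing, for every $k\ge1$ we have
$$\varepsilon_n\le\max_{0\le j\le k}\left|F_n\bigl(\tfrac jk\bigr)-F\bigl(\tfrac jk\bigr)\right|+\max_{1\le j\le k}\left(F\bigl(\tfrac jk\bigr)-F\bigl(\tfrac{j-1}k\bigr)\right).$$
Letting $n\to\infty$ and then $k\to\infty$ shows that $\varepsilon_n\to0$. As $s$ is uniformly continuous on $[-1,2]$, inequality (1) gives $s_n\to s$ uniformly on $[0,1]$. ∎

### (c) No stair has irrational height

Let $z\in[0,1]$ be irrational. By (a), $s^{-1}(z)$ is a nonempty interval contained in $(0,1)$. Suppose it has an interior point $y$. Then $s(y\pm\varepsilon_n)=z$ for large $n$, and (1) gives $s_n(y)=z$. This is impossible, because $s_n(y)$ is rational. ∎

### (d) Every rational height has a stair

Fix integers $p$ and $q\ge1$, and put $g_y(x)=\Phi_y^q(x)-x-p$. This function is $1$-periodic in $x$. Its mean $\int_0^1g_y(x)\,dx$ is continuous in $y$. By (2) the mean is within $1$ of $qs(y)-p$, so it tends to $\pm\infty$ as $y\to\pm\infty$. Choose $y_0$ at which the mean is zero.

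By (N), $g_{y_0}$ is not identically zero, so it takes both signs: $g_{y_0}(x_-)<0<g_{y_0}(x_+)$ for some $x_-$ and $x_+$. These two inequalities persist for all $y$ near $y_0$. For each such $y$, the function $g_y$ has a zero $x$. Then $\Phi_y^{kq}(x)=x+kp$ for all $k\ge1$, and so $s(y)=p/q$. Thus the interval $s^{-1}(p/q)$ contains a neighbourhood of $y_0$.

Finally, let $J\subset[0,1]$ be a nonempty open interval. Either $s$ is constant on $J$, or some rational lies strictly between two values of $s$ on $J$, in which case the whole stair at that height lies in $J$. In both cases $s$ is constant on an open subinterval of $J$. So $s$ is locally constant on an open dense set, and by (a) it is a devil's staircase. ∎

This completes the proof of the theorem.

## 4. A supplement: short periods

Formula (3) also yields Levine's description of the games on the stairs [4, Proposition 11 and Theorem 18], with an explicit margin.

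**Corollary.** *Let $p/q\in[0,1]$ be in lowest terms, and write $s^{-1}(p/q)=[b,c]$. If $y\in[0,1]$ and $b+\varepsilon_n\le y\le c-\varepsilon_n$, then $\sigma_n+ny$ has activity $p/q$ and least eventual period $q$.*

*Consequently, if (N) holds, then for each $q\ge1$ there is $c_q>0$ such that, for all large $n$, at least $c_qn$ of the configurations $\sigma_n+k$ with $k=0,\dots,n$ have least eventual period $q$.*

*Proof.* The activity is $p/q$ by (1). By (3), $x_{t+1}=h(x_t)$, where
$$h(x)=y+\frac1n\sum_v\left\lfloor x+\frac{\sigma_n(v)}n\right\rfloor$$
is nondecreasing and satisfies $h(x+1)=h(x)+1$.

The sequence $z_j=x_{jq}-jp$ satisfies $z_{j+1}=h^q(z_j)-p$. It is an orbit of a nondecreasing map, so it is monotone. It is bounded, because the game is eventually periodic with activity $p/q$. It lies in $y+\frac1n\mathbb Z$, so it is eventually constant. Hence $x_{t+q}=x_t+p$ for some $t$, and then for all larger $t$. By (3), the pile at $v$ after $t+1$ updates is
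$$\sigma_n(v)+nx_{t+1}-n\left\lfloor x_t+\frac{\sigma_n(v)}n\right\rfloor,$$
so $q$ is an eventual period.

Conversely, over any eventual period of length $m$, each vertex receives $nmp/q$ chips and gives up the same number, which is a multiple of $n$. So $q$ divides $m$.

For the last assertion, take $y=k/n$. Since $\varepsilon_n\to0$, it suffices to find a stair whose height has denominator $q$ and which meets $[0,1]$ in an interval of positive length. For $q\ge2$, use the stair at height $1/q$. For $q=1$, the stair at height $0$ contains $0$ and has positive length. The stair at height $1$ is its translate by $1$, because $s(y+1)=s(y)+1$. At least one of these two stairs is as required. ∎

## References

Statement numbers in [4] refer to the version dated January 6, 2010.

[1] F. Bagnoli, F. Cecconi, A. Flammini and A. Vespignani, *Short period attractors and non-ergodic behavior in the deterministic fixed energy sandpile model*, Europhys. Lett. 63 (2003), 512–518. arXiv:cond-mat/0207674.

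[2] D. Calegari and A. Walker, *Ziggurats and rotation numbers*, J. Mod. Dyn. 5 (2011), 711–746. arXiv:1110.0080.

[3] V. Kiss, L. Levine and L. Tóthmérész, *The devil's staircase for chip-firing on random graphs and on graphons*, Random Structures Algorithms 66 (2025), e21255. arXiv:2004.13104.

[4] L. Levine, *Parallel chip-firing on the complete graph: devil's staircase and Poincaré rotation number*, Ergodic Theory Dynam. Systems 31 (2011), 891–910. arXiv:0811.2800.

[5] D. Wang and N. Lannan, *All parallel chip-firing games with $2|E|-|V|<|\sigma|<2|E|$ have period 2*, preprint (2026). arXiv:2608.04153.
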